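\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\Ld}{\Lambda}
\newcommand{\dl}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rc}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Gibbs dynamics for non-polynomial gKdV]{Invariant Gibbs dynamics for the generalized KdV equation beyond polynomial nonlinearities}
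\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized KdV equation $\dt u+\dx^3u=\dx F'(u)$ on the circle, with a potential $F$ that is only of class $C^{3,\g}$ for some $\g>0$. We prove almost sure global well-posedness with respect to the Gibbs measure, and invariance of this measure. The result covers the nonlinearities $\pm\dx(|u|^{p-2}u)$ for real $p>3$, as well as exponential and trigonometric ones. Uniqueness holds among all weak solutions whose time marginals have $L^r$ densities with respect to the Wiener measure. The deterministic step is an $L^2$ energy estimate for the linearized equation modulo translations. The probabilistic step shows that the quadratic form in this estimate gains a full derivative when averaged over short time intervals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized KdV equation}
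We study the following equation on $\T=\R/2\pi\mathbb Z$:
\begin{equation}\label{gKdV}
\dt u+\dx^3u=\dx f(u),\qquad f=F',
\end{equation}
where $u$ is real-valued and has mean zero. A nonzero mean can be absorbed into $F$. We give $\T$ total measure one. The flow formally conserves the mass $\int u^2$ and the energy $\int\frac12u_x^2+F(u)$, so it should preserve the associated Gibbs measure.

Bourgain \cite{B94} proved this for KdV and modified KdV, and Chapouto and Kishimoto \cite{CK} proved it for $f(u)=\pm u^k$ with any integer $k\ge4$. The Gibbs measure itself does not require $F$ to be a polynomial. For instance, Lebowitz, Rose and Speer \cite{LRS} treat real powers. To our knowledge, no unique Gibbs dynamics has been constructed for \eqref{gKdV} with a general $F$, even a smooth one, or with a non-integer power. We construct it here.

\subsection{Setup and main result}
Let $e_n=e^{inx}$, and let $P_N$ be the projection onto the frequencies $0<|n|\le N$. The Wiener measure $\mu$ is the law of
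\[
\phi=\sum_{n\ne0}\frac{g_n}{|n|}e_n,
\]
where $(g_n)_{n\ge1}$ are independent standard complex Gaussians and $g_{-n}=\overline{g_n}$. We make two assumptions. First, for some $0<\g<1$,
\begin{equation}\label{H1}
F\in C^{3,\g}_{\rm loc}(\R),\qquad |F'(x)|\le Ce^{C|x|}.
\end{equation}
Second, for some $\m_0\in(0,\infty]$ and $r>1$,
\begin{equation}\label{H2}
G_N(\phi):=\ind_{\{\|P_N\phi\|_{L^2}\le\m_0\}}\,e^{-\int F(P_N\phi)}\quad\text{is bounded in }L^r(\mu).
\end{equation}
Condition \eqref{H2} holds for every $\m_0\le\infty$ if $F$ is bounded below. If $F(x)\ge-C(1+|x|^p)$, it holds for every $\m_0<\infty$ when $p<6$, and for small $\m_0$ when $p=6$; see \cite{LRS,B94}.

Under \eqref{H2}, $G_N$ converges almost surely and in $L^1(\mu)$. The probability measures $d\rho_N\propto G_Nd\mu$ therefore converge in total variation to the Gibbs measure
\[
d\rho\propto\ind_{\{\|\phi\|_{L^2}\le\m_0\}}\,e^{-\int F(\phi)}\,d\mu .
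\]
We write $\Psi_N(t)\phi$ for the solution of the Galerkin system
\[
\dt u+\dx^3u=P_N\dx f(u),\qquad u(0)=P_N\phi .
\]

\begin{definition}\rm
An \emph{admissible solution} is a random process $u$ with paths in $C(\R;L^2(\T))$ which solves \eqref{gKdV} in the sense of distributions almost surely, and has the following property. For each $T$ there is $r>1$ such that the laws of $u(t)$, $|t|\le T$, have densities with respect to $\mu$ which are bounded in $L^r(\mu)$.
\end{definition}

\begin{theorem}\label{THM}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item[(i)] For $\rho$-almost every $\phi$, the sequence $\Psi_N(\cdot)\phi$, $N=2^j$, converges in $C([-T,T];C^\alpha(\T))$ for all $T>0$ and $\alpha<\frac12$. The limit $\Phi(\cdot)\phi$ is a global solution of \eqref{gKdV} with initial data $\phi$.
\item[(ii)] Each $\Phi(t)$ preserves $\rho$. For all $s,t\in\R$, we have $\Phi(t+s)=\Phi(t)\Phi(s)$ $\rho$-almost surely.
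\item[(iii)] Two admissible solutions with the same initial value coincide almost surely. If $u$ is admissible and the law of $u(0)$ is absolutely continuous with respect to $\rho$, then almost surely $u(t)=\Phi(t)u(0)$ for all $t$.
\end{enumerate}
\end{theorem}

In particular, the theorem applies to
\[
\dt u+\dx^3u=\pm\dx(|u|^{p-2}u),
\]
for all real $p>3$ in the defocusing case ($+$), and for $3<p<6$ with any mass cutoff in the focusing case ($-$). It also applies to $f(u)=e^u$, $\sinh u$, $\sin u$ and $u^3/(1+u^2)$.

\subsection{Prior works}\

\subsubsection{Deterministic theory}
The KdV equation is well-posed in $L^2(\T)$ \cite{B93}. For higher powers, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} proved local well-posedness in $H^s$, $s\ge\frac12$, and showed that the solution map is not analytic below this exponent. Non-polynomial nonlinearities were treated by Hu and Li \cite{HL} for $F\in C^7$, and by Molinet and Tanaka \cite{MT} for entire $F$. Both results need $s>\frac12$, whereas $\mu(H^{1/2})=0$.

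\subsubsection{Gibbs dynamics}
After \cite{B94}, Richards \cite{R} treated the gauged quartic equation. The closest result to ours is that of Chapouto and Kishimoto \cite{CK}. It rests on multilinear estimates for $u^k$ in Fourier--Lebesgue spaces. Compactness arguments give global solutions with Gibbs marginals but no uniqueness; see Oh, Richards and Thomann \cite{ORT}, and \cite{AFS} for an abstract version. Random data problems for non-algebraic Schr\"odinger equations are studied in \cite{OOP,Luo}.

\subsection{Main challenges and ideas}
The function $f(u)$ has no multilinear expansion, and $f$ has little more than two derivatives. We therefore study the linearized flow instead of setting up a fixed point argument.

\subsubsection{The linearized energy}
Let $v$ solve the equation linearized at $u$. Then
\[
\frac{d}{dt}\|v\|_{L^2}^2=\int f''(u)u_x\,v^2,
\]
and $u_x$ is a white noise. Subtracting a suitable multiple of $u_x$ from $v$ removes the exact resonances from this form. This is the linearization of the gauge transform in \cite{St,CKSTT}.

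\subsubsection{Smoothing by time averaging}
We split the resulting form into martingale increments along dyadic frequency shells. At frequency $\Ld$, we average over time intervals of length $\Ld^{-1-\kk}$; frequency-dependent intervals are familiar from \cite{IKT}. On such an interval the top shell is well approximated by a unitary evolution whose coefficients depend only on lower frequencies. This device comes from Bringmann \cite{Br} and Deng, Nahmod and Yue \cite{DNY1,DNY3}. We then use Pisier's Gaussian inequality and the non-commutative Khintchine inequality in place of the random tensor estimates of \cite{DNY2}. The outcome is a gain of a small power of $\Ld$. Invariance of the truncated measures transfers this bound to every time interval.

\subsubsection{Comparison of solutions}
We run a given solution up to time $s$ and a Galerkin flow afterwards. Differentiating in $s$ involves only the linearized Galerkin flow, along trajectories whose law we control. Uniqueness under a bound on the marginals is in the spirit of the DiPerna--Lions theory on Wiener space \cite{AF}. A statement of this kind for Hartree equations was proved by Nam, Zhu and Zhu \cite{NZZ}.

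\subsection{Final remarks}
\begin{remark}\rm
For monomials satisfying \eqref{H2}, the solutions of \cite{ORT} and of \cite{CK} are admissible. They thus coincide, a point left undecided in \cite{CK}.
\end{remark}

\begin{remark}\rm
Our proof uses $\g>0$, so it does not cover the powers $2<p\le3$. In contrast with \cite{CK}, we do not obtain continuity of the flow on a Banach space.
\end{remark}

Section \ref{S2} contains preliminaries. Section \ref{S3} bounds the linearized flow in terms of a functional of the trajectory, and Section \ref{S4} estimates this functional. Theorem \ref{THM} is proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Notations}
The letters $K,M,N$ denote dyadic numbers $\ge1$, and $P_{1/2}=0$. Let $E_N$ be the space of real functions in the range of $P_N$. Let $\mu_N$ be the law of $P_N\phi$, with $\mu_\infty=\mu$. We write $\Pi_N$ for the projection onto $|n|\le N$, including $n=0$. Fix an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let $\chi_J$ be the Fourier multiplier $\chi(n/J)$.

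We use the bilinear pairing $\jb{u,v}=\int uv$ and set $[u]_n=\jb{u,e_n}$, so that $[\dx u]_n=-in[u]_n$. The Airy group is $S(t)e_n=e^{in^3t}e_n$. The symbol $\|\cdot\|$ stands for the $L^2$ norm or the operator norm. For mean-zero $u$, we set $\|u\|_{H^{-1}}=\|\dx^{-1}u\|$.

We identify a bilinear form $A$ on mean-zero functions with the matrix $A(e_k,e_l)$, and we set
\[
A^{[t]}(v,v')=A(S(t)v,S(t)v').
\]
The same notation is used for linear forms. The block $A^M$ is the restriction of the matrix to $M/2<\max(|k|,|l|)\le M$. It satisfies $\|A^M\|\le2\|A\|$.

Given a scale $\Ld\ge1$, a random variable $X$ and a number $a>0$, we write
\[
X\pl a\quad\text{if}\quad\|X\|_{L^q(\Omega)}\le C_{q,\eps}\Ld^\eps a\ \text{ for all }q<\infty,\ \eps>0,
\]
uniformly in all frequencies and times. Such bounds can be multiplied and integrated in time.

\subsection{Basic estimates}
A family of random functions is \emph{controlled by $\mu_N$} if their laws have densities bounded in $L^r(\mu_N)$, for some $r>1$ and uniformly in all parameters. For such $u$, H\"older's inequality and standard Gaussian estimates show that $\|u\|_{C^\alpha}$, $\alpha<\frac12$, and $e^{\|u\|_\infty}$ have bounded moments of all orders. Moreover, for $1\le J\le\Ld$, $j\ge1$ and $n\neq 0$,
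\begin{equation}\label{gauss}
\|\dx^jP_Ju\|_\infty\pl J^{j-\frac12},\qquad\|(1-P_J)u\|_\infty\pl J^{-\frac12},\qquad|[u]_n|\pl|n|^{-1}.
\end{equation}

\begin{lemma}\label{L:apriori}
Let $X$ be a process with paths in $C([-T,T];L^2)$ whose marginals are controlled by $\mu_N$, $N\le\infty$. Suppose that $\|\dt X\|_{H^{-3}}\les e^{C\|X\|_\infty}$. Then, for $\alpha<\frac12$, the norm of $X$ in $C([-T,T];C^\alpha)$ has moments of all orders, bounded uniformly in $N$.
\end{lemma}

\begin{proof}
In every $L^q(\Omega)$, the increment $X(t)-X(t')$ is $O(|t-t'|)$ in $H^{-3}$ and $O(1)$ in $C^{\alpha'}$, for $\alpha<\alpha'<\frac12$. Interpolate and apply Kolmogorov's criterion.
\end{proof}

The next lemma is a short-time form of the bilinear Strichartz estimate.

\begin{lemma}\label{L:sieve}
For $H>0$, $0\le t\le\dl$ and $G\in L^2([0,\dl]\times\T)$,
\[
\sum_{\substack{m+k\ne0\\ \max(|m|,|k|)\ge H}}\Big|\int_0^t[G(\tau)]_{m+k}\,e^{i(m^3+k^3)\tau}d\tau\Big|^2\les(\dl+H^{-1})\int_0^\dl\|G(\tau)\|^2d\tau .
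\]
\end{lemma}

\begin{proof}
Fix $j=m+k\ne0$ and set $p=m-k$. By symmetry we may assume $p\ge0$. Then $m^3+k^3=(j^3+3jp^2)/4$ and $\max(|j|,p)\ge H$. For distinct $p,p'\ge0$ we have
\[
|j|\,|p^2-p'^2|\ge|j|(p+p')\ge H,
\]
so the time frequencies are $\frac34H$-separated. For $H'$-separated frequencies $\lambda_i$, the large sieve inequality \cite{MV} reads
\[
\sum_i\Big|\int_0^tb(\tau)e^{i\lambda_i\tau}d\tau\Big|^2\le\Big(t+\frac{2\pi}{H'}\Big)\int_0^t|b|^2.
\]
Apply it to $b=[G]_j$ and sum over $j$.
\end{proof}

For a finite family $\mathbf A=(A_m)$ of matrices, set
\[
\rc{\mathbf A}^2=\max\Big(\Big\|\sum_mA_m^*A_m\Big\|,\ \Big\|\sum_mA_mA_m^*\Big\|\Big).
\]
This norm is at most the Hilbert--Schmidt norm $(\sum_{m,k,l}|A_m(k,l)|^2)^{1/2}$. If a scalar matrix $W$ acts on the index $m$, then $\rc{W\mathbf A}\le\|W\|\rc{\mathbf A}$.

Let $g$ be a standard Gaussian vector in a finite-dimensional real Hilbert space. Let $X$ be a $C^1$ function of polynomial growth, with values in matrices of size at most $d$. Then, for $q\ge2$,
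\begin{equation}\label{pisier}
\|X(g)-\E X(g)\|_{L^q(\Omega)}\les\sqrt{q+\log d}\ \big\|\rc{(DX(g)e_m)_m}\big\|_{L^q(\Omega)},
\end{equation}
where $(e_m)$ is any orthonormal basis of the complexified space. Indeed, by Pisier's inequality \cite[Theorem 2.2]{P1}, the left side is at most $\frac\pi2\|DX(g)g'\|_{L^q}$, where $g'$ is an independent copy of $g$. Then \eqref{pisier} follows from the non-commutative Khintchine inequality \cite[Section 9.8]{P2} in $g'$, applied in the Schatten class of exponent $q+\log d$.

\subsection{Regularized dynamics}\label{SS:reg}
\emph{From here until the end of Subsection \ref{SS:comp}, we assume that $F\in C^{3,\g}$ has compact support.} We fix $T\ge1$ and $\kk=\g/100$. Constants may depend on $F$ and $T$.

For $K\ge\frac12$, let $F_K$ and $f_K$ be the convolutions of $F$ and $f$ with the centered Gaussian density of variance $\sum_{|n|>K}n^{-2}\sim K^{-1}$. The functions $f_K$ are bounded in $C^{2,\g}$, and
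\begin{equation}\label{fK}
\|f_K-f\|_\infty\les K^{-1},\qquad\|f_K^{(2+j)}\|_\infty\les K^{\frac{j-\g}2}\quad(j\ge1).
\end{equation}
If $u$ is controlled by $\mu_K$ and $K\le\Ld$, the chain rule and \eqref{gauss} give
\begin{equation}\label{chain}
\|\dx^n(f_K^{(2+j)}(u))\|_\infty\pl K^{n+\frac{j-\g}2}\qquad(n,j\ge0,\ n+j\ge1).
\end{equation}
Taking $n$ large, we obtain
\begin{equation}\label{tail}
\|(1-\chi_{K\Ld^\kk})f_K^{(2+j)}(u)\|_\infty\pl\Ld^{-100}\qquad(j=0,1).
\end{equation}

Let $\Phi_N(t)$ be the flow on $E_N$ of
\begin{equation}\label{regflow}
\dt U+\dx^3U=P_N\dx f_N(U).
\end{equation}
It conserves the $L^2$ norm and, by Liouville's theorem, the measure $e^{-\int F_N(U)}d\mu_N$. This density is bounded above and below uniformly in $N$. Hence $\Phi_N(t)$ preserves the property of being controlled by $\mu_N$, uniformly in $t$ and $N$.

\begin{lemma}\label{L:comm}
Let $u$ be controlled by $\mu_N$, $N\le\infty$, and let $L\le\min(N,\Ld)$. Then
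\[
\|\Pi_Lf(u)-f(P_Lu)\|\pl L^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume $L\ge8$. Set $\bar u=\chi_Lu$, $\psi=u-\bar u$ and $a=f'(\bar u)$. Below, $O$ denotes a function whose $L^2$ norm is $\pl L^{-1}$.

As in \cite{CET}, expand $f(u(x-x'))$ around $\bar u(x)$ and integrate against the kernel of $\chi_L$. The linear term vanishes, so $\chi_Lf(u)=f(\bar u)+O$. In particular $\Pi_Lf(\bar u)=f(\bar u)+O$. Since $\|\psi\|_\infty+\|\Pi_L\psi\|_\infty\pl L^{-1/2}$, Taylor's formula gives
\[
f(u)=f(\bar u)+a\psi+O,\qquad f(P_Lu)=f(\bar u)+a\Pi_L\psi+O .
\]
It remains to bound the commutator $[\Pi_L,a]\psi$.

The norm $\|a\|_{C^\alpha}$ has bounded moments for $\alpha<\frac12$. So $\|(1-\chi_{L/4})a\|_\infty\pl L^{-1/2}$, and this part of $a$ contributes $O$. The constant $\chi_1a$ contributes nothing. For dyadic $2\le J\le L/4$, the piece $a_J=(\chi_J-\chi_{J/2})a$ satisfies $\|a_J\|_\infty\pl J^{-1/2}$. The commutator $[\Pi_L,a_J]$ only sees the frequencies $||n|-L|\le J$ of $\psi$. By \eqref{gauss}, these have $L^2$ norm $\pl J^{1/2}L^{-1}$. Summing over $J$ finishes the proof.
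\end{proof}

\section{Nonlinear analysis}\label{S3}

Let $U$ be a trajectory of \eqref{regflow} on $[-T,T]$. Let $\mathcal L(t,s)$ be the propagator on $E_N$ of the linearized equation
\begin{equation}\label{lin}
\dt v+\dx^3v=P_N\dx(f_N'(U)v).
\end{equation}
For two solutions $v,v'$, the quantity $\jb{\dx^{-1}v,v'}$ is constant in time. Therefore
\begin{equation}\label{dual}
\|\mathcal L(t,s)\dx R\|_{H^{-1}}\le\|\mathcal L(s,t)\|\,\|R\|,\qquad R\in E_N.
\end{equation}

\subsection{The energy identity}
The function $U_x$ solves \eqref{lin}, and $\jb{f_N''(U),U_x}=0$. Given a solution $v$ and a time $t_0$, set
\begin{equation}\label{gauge}
w=v-cU_x,\qquad c(t)=\int_{t_0}^t\jb{f_N''(U),v}\,d\tau=\int_{t_0}^t\jb{f_N''(U),w}\,d\tau .
\end{equation}
Then
\begin{equation}\label{weq}
\dt w+\dx^3w=P_N\dx(f_N'(U)w)-\jb{f_N''(U),w}U_x .
\end{equation}
For $u\in E_K$, define the symmetric form
\begin{equation}\label{BK}
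B_K(u)(v,v')=\jb{\dx(f_K'(u)),vv'}-\jb{u_x,v}\jb{f_K''(u),v'}-\jb{u_x,v'}\jb{f_K''(u),v}.
\end{equation}
For general $u$ we set $B_K(u)=B_K(P_Ku)$. In particular $B_{1/2}=0$. By \eqref{weq},
\[
\frac d{dt}\|w\|^2=B_N(U)(w,w).
\]
Let $D_K=B_K-B_{K/2}$, and fix a dyadic number $\Ld_0\sim(\log N)^{1/2}$. Telescoping in $K$ and $M$ gives
\begin{equation}\label{energy}
\frac d{dt}\|w\|^2=B_{\Ld_0}(U)(P_{\Ld_0}w,P_{\Ld_0}w)+\sum_{\substack{K,M\le N\\ \max(K,M)>\Ld_0}}D_K^M(U)(w,w).
\end{equation}

\subsection{Growth of the linearized flow}
For dyadic $\Ld\le N$, partition $[-T,T]$ into $O(\Ld^{1+\kk})$ intervals $I$ of length at most $\Ld^{-1-\kk}$. Let $t_I$ be the left endpoint of $I$. Define
\[
Y_\Ld(U)=\sum_{\max(K,M)=\Ld}\ \sum_I\ \sup_{t\in I}\Big\|\int_{t_I}^tD_K^M(U(\tau))^{[\tau]}d\tau\Big\|,\qquad Y(U)=\sum_{\Ld_0<\Ld\le N}Y_\Ld(U).
\]
If $\|u\|,\|u'\|\le\m$, then \eqref{fK} and Bernstein's inequality give $\|B_K(u)-B_K(u')\|\les_\m K^{7/2}\|u-u'\|_{H^{-1}}$. So, for trajectories of $L^2$ norm at most $\m$,
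\begin{equation}\label{YLip}
|Y_\Ld(U)-Y_\Ld(U')|\les_\m\Ld^4\sup_{|t|\le T}\|U(t)-U'(t)\|_{H^{-1}}.
\end{equation}

\begin{proposition}\label{P:det}
For each $\m$ there are $c_0,C>0$, independent of $N$, with the following property. If $\|U\|\le\m$ and $Y(U)\le c_0$, then
\[
\|\mathcal L(s,t)\|\le Ce^{C(\log N)^{3/4}}\big(1+\|\dx U(s)\|\big),\qquad s,t\in[-T,T].
\]
\end{proposition}

\begin{proof}
Fix $K,M$ with $\max(K,M)=\Ld$, and an interval $I$ of the corresponding partition. Set
\[
\Gamma(t)=\int_{t_I}^tD_K^M(U(\tau))^{[\tau]}d\tau,\qquad\tilde w(t)=S(-t)P_Mw(t).
\]
Then $D_K^M(U)(w,w)=\Gamma'(\tilde w,\tilde w)$. By \eqref{weq}, $\|\dt\tilde w\|\les_\m M\|w\|$. Since $M|I|\le1$, integration by parts gives, for every interval $I'$,
\[
\Big|\int_{I\cap I'}D_K^M(U)(w,w)\,dt\Big|\les_\m\sup_I\|\Gamma\|\ \sup_{I'}\|w\|^2 .
\]
Also $\|B_{\Ld_0}(U)\|\les\|\dx P_{\Ld_0}U\|_\infty\les_\m\Ld_0^{3/2}$. By \eqref{energy}, the oscillation of $\|w\|^2$ on $I'$ is thus at most
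\[
C_\m\big(\Ld_0^{3/2}|I'|+Y(U)\big)\sup_{I'}\|w\|^2 .
\]
Take $c_0=1/(4C_\m)$ and $|I'|\le c_0\Ld_0^{-3/2}$. Then $\sup_{I'}\|w\|^2\le2\inf_{I'}\|w\|^2$. Iterating, we get
\[
\sup_{[-T,T]}\|w\|\les e^{C\Ld_0^{3/2}}\|v(t_0)\|.
\]
Finally $|c|\les\sup\|w\|$ by \eqref{gauge}, and $v(s)=w(s)+c(s)\dx U(s)$. Choose $t_0=t$.
\end{proof}

\section{Stochastic estimates}\label{S4}

In this section $\phi$ has law $\mu$, $U(t)=\Phi_N(t)P_N\phi$, $\Ld\le N$ is dyadic, and
\[
\dl=\Ld^{-1-\kk}.
\]
All times lie in $[0,\dl]$. The estimates are trivial for bounded $\Ld$, so we assume that $\Ld$ is large.

\begin{proposition}\label{P:sto}
If $\max(K,M)=\Ld$, then
\[
\Big\|\int_0^tD_K^M(U(\tau))^{[\tau]}d\tau\Big\|\pl\dl\Ld^{-\kk/2}.
\]
\end{proposition}

The integral is Lipschitz in $t$, with constant $\les\Ld^{3/2}\|\phi\|$. Using a grid of mesh $\Ld^{-4}$ and moments of high order, we may insert a supremum over $t\in[0,\dl]$. By Subsection \ref{SS:reg} and H\"older's inequality, the same bound holds on each interval $I$, for any trajectory $\tilde U$ of \eqref{regflow} with $\tilde U(0)$ controlled by $\mu_N$. Summing over $I$, $K$ and $M$, we obtain
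\begin{equation}\label{Ybound}
\|Y_\Ld(\tilde U)\|_{L^q(\Omega)}\les_q\Ld^{-\kk/4}\qquad\text{for all }q<\infty .
\end{equation}

\subsection{A conditionally Gaussian approximation}\label{SS:approx}
Fix $K\le\Ld$, and set $L=K/2$ and $Q=P_K-P_L$. Let $y(t)=\Phi_L(t)P_L\phi$, with $y=0$ if $K=1$. For a real function $a$, the operator
\[
\mathcal A(a)=\tfrac12Q(a\dx+\dx a)Q
\]
is skew-adjoint on $QE_K$, with norm at most $K\|a\|_\infty$. Let $W(t)$ be the orthogonal matrices on $QE_K$ defined by
\[
W'=S(-t)\,\mathcal A(f'(y(t)))\,S(t)\,W,\qquad W(0)={\rm Id}.
\]
They depend only on $P_L\phi$, and $\|W'\|\les K$. The vector $g=\dx Q\phi$ is a standard Gaussian in $QE_K$, independent of $P_L\phi$. Set
\[
h(t)=\dx^{-1}S(t)W(t)g,\qquad z(t)=y(t)+h(t).
\]
Conditionally on $P_L\phi$, each $h(t)$ has the law of $Q\phi$. In particular, $z(t)$ is controlled by $\mu_K$.

\begin{lemma}\label{L:approx}
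We have $\|P_KU(t)-z(t)\|\pl\dl$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:comm} and \eqref{fK}, $P_LU$ solves the equation for $y$ up to an error of $L^2$ norm $\pl1$. The nonlinearity of this equation is $O(K)$-Lipschitz in $L^2$, and $K\dl\le1$. Gronwall's inequality gives $\|P_LU-y\|\pl\dl$.

Let $\eta=QU$ and $a=f'(P_LU)$. Write $Q=Q(\Pi_K-\Pi_L)$. Lemma \ref{L:comm} at the scales $K$ and $L$, and Taylor's formula, give
\[
Qf_N(U)=Q\big(f(P_KU)-f(P_LU)\big)+O=Q(a\eta)+O,\qquad\|O\|\pl K^{-1}.
\]
(For $K=1$, this and the previous step are trivial.) Next,
\[
Q\dx(a\eta)-\dx^{-1}\mathcal A(a)\dx\eta=Q(a_x\eta)+\tfrac12\dx^{-1}Q(a_x\eta_x),
\]
which has norm $\les\|a_x\|_\infty\|\eta\|\pl1$. Moreover,
\[
\|\dx^{-1}\mathcal A(a-f'(y))\dx\eta\|\les\|P_LU-y\|\big(\|\eta_x\|_\infty+K^{-1}\|\eta_{xx}\|_\infty\big)\pl\dl K^{1/2}\le1 .
\]
So $\eta$ solves the equation for $h$, namely $\dt h+\dx^3h=\dx^{-1}\mathcal A(f'(y))\dx h$, up to an error of norm $\pl1$. The initial data agree, and Duhamel's formula concludes the proof.
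\end{proof}

\begin{lemma}\label{L:avg}
Let $G$ be a smooth map from $E_K$ to linear or bilinear forms on the frequencies $0<|n|\le\Ld$. Assume that $G$ and $DG$ have polynomial growth. For $y\in E_L$, let $\overline G(y)=\E\,G(y+Q\phi)$. For $L<|m|\le K$, set
\[
A_m(t)=\frac1m\int_0^te^{im^3\tau}\big(DG(z(\tau))e_m\big)^{[\tau]}d\tau .
\]
If $\rc{\mathbf A(t)}\pl a$ for $t\le\dl$, then
\[
\Big\|\int_0^t\big(G(z(\tau))-\overline G(y(\tau))\big)^{[\tau]}d\tau\Big\|\pl a.
\]
\end{lemma}

\begin{proof}
Condition on $P_L\phi$ and view $X(g)=\int_0^tG(z(\tau))^{[\tau]}d\tau$ as a function of $g$. Its mean is $\int_0^t\overline G(y(\tau))^{[\tau]}d\tau$. Its derivative is
\[
DX(g)e_m=-i\sum_{m'}\int_0^tW_{m'm}(\tau)A_{m'}'(\tau)\,d\tau .
\]
Integrating by parts, we get
\[
\rc{(DX(g)e_m)_m}\le\rc{\mathbf A(t)}+CK\int_0^t\rc{\mathbf A(\tau)}\,d\tau .
\]
Now apply \eqref{pisier} and use $K\dl\le1$.
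\end{proof}

\subsection{A vector estimate}
For $u\in E_K$, let
\[
V_K(u)=\Big(f_K'''(u)-\int f_K'''(u)\Big)u_x=\dx(f_K''(u))-\Big(\int f_K'''(u)\Big)u_x .
\]
We extend this by $V_K(u)=V_K(P_Ku)$. We regard $V_K(u)$ as a linear form on the frequencies $0<|n|\le\Ld$.

\begin{lemma}\label{L:vec}
For $K\le\Ld$, and for both $u=U$ and $u=z$,
\[
\Big\|\int_0^tV_K(u(\tau))^{[\tau]}d\tau\Big\|\pl\dl\Ld^{\frac12+\frac\kk2-\frac\g4}.
\]
\end{lemma}

\begin{proof}
By \eqref{fK}, \eqref{gauss} and Lemma \ref{L:approx},
\begin{equation}\label{Vlip}
\|V_K(U)-V_K(z)\|+\|V_L(U)-V_L(y)\|\pl\Ld K^{\frac{1-\g}2}\dl\le\Ld^{\frac{1-\g}2}.
\end{equation}
So it suffices to treat $u=U$. If $K\le\Ld^{1/2}$, then $\|V_K(U)\|\pl K^{1-\g/2}\le\Ld^{1/2-\g/4}$. By telescoping and \eqref{Vlip}, it remains to bound the integral of $(V_K(z)-V_L(y))^{[\tau]}$ for $\Ld^{1/2}<K\le\Ld$.

We apply Lemma \ref{L:avg} to $G=V_K$. Averaging over $Q\phi$ turns $f_K$ into $f_L$. Gaussian integration by parts then gives
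\[
\overline G(y)=V_L(y)-\dx|\dx|^{-2}Qf_L^{(4)}(y),
\]
and the last term has norm $\les K^{-\g/2}$. Let $\theta=f_K'''(z)$ and $\theta_0=\theta-\int\theta$. Then
\[
m^{-1}DG(z)e_m=(m^{-1}\dx\theta+i\theta_0)e_m-m^{-1}[f_K^{(4)}(z)]_m\,z_x .
\]
The functions $\dx\theta$ and $\theta_0$ have mean zero. By Lemma \ref{L:sieve} with $H=K/2$, and by \eqref{chain}, the squared Hilbert--Schmidt norm of the contribution of the first term is
\[
\les K^{-1}\int_0^\dl\big(K^{-2}\|\dx\theta\|^2+\|\theta\|^2\big)d\tau\pl\dl K^{-\g}\le\dl^2\Ld^{1+\kk-\frac\g2}.
\]
The second term contributes at most $CK^{-1}\int_0^\dl\|f_K^{(4)}\|_\infty\|z_x\|\,d\tau\pl\dl K^{(1-\g)/2}$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P:sto}}
We use the objects of Subsection \ref{SS:approx} for the given $K$. We call the case $K\ge\Ld^{1-2\kk}$ \emph{balanced}. In the unbalanced case $M=\Ld$ and $M/2-K\ge K\Ld^\kk$.

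\medskip\noindent
$\bullet$ {\bf Step 1: replacing $U$ by $z$.}
Let $G=f_K'(P_KU)-f_K'(z)$. Then $\|G\|\pl\dl$ by Lemma \ref{L:approx}. The first term in \eqref{BK} contributes to $\int_0^t(B_K^M(U)-B_K^M(z))^{[\tau]}d\tau$ the entries
\[
-i(k+l)\int_0^t[G(\tau)]_{k+l}\,e^{i(k^3+l^3)\tau}d\tau .
\]
By Lemma \ref{L:sieve} with $H=M/2$, their Hilbert--Schmidt norm is
\[
\pl M(M^{-1}\dl^3)^{1/2}\le\dl\Ld^{-\kk/2}.
\]
At each time, the other two terms in \eqref{BK} change by at most
\[
C\big(M+\|\dx P_KU\|\,\|f_K'''\|_\infty\big)\|P_KU-z\|\pl\Ld^{-\kk}.
\]
The same bounds hold for $B_L^M(U)-B_L^M(y)$. It thus suffices to estimate the integral of $(B_K^M(z)-B_L^M(y))^{[\tau]}$. We do so by applying Lemma \ref{L:avg} to $B_K^M$.

\medskip\noindent
$\bullet$ {\bf Step 2: the conditional mean.}
Gaussian integration by parts gives $\overline{B_K}(y)=B_L(y)-\mathcal C$, where
\[
\mathcal C(v,v')=\jb{v,\dx|\dx|^{-2}Q(f_L'''(y)v')}+\jb{v',\dx|\dx|^{-2}Q(f_L'''(y)v)}.
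\]
By \eqref{fK}, $\|\mathcal C\|\les K^{-1/2}$, which suffices in the balanced case. In the unbalanced case, $\mathcal C^M$ only involves frequencies $\ge M/2-K$ of $f_L'''(y)$. It is then negligible by \eqref{tail}.

\medskip\noindent
$\bullet$ {\bf Step 3: the derivative.}
Let $\beta=f_K''(z)$, $\theta=f_K'''(z)$ and $\theta_0=\theta-\int\theta$. Differentiating \eqref{BK}, we find
\begin{align*}
(DB_K(z)e_m)(e_k,e_l)={}&-i(k+l)[\beta]_{m+k+l}-im\ind_{k=-m}[\beta]_l-im\ind_{l=-m}[\beta]_k\\
&-[z_x]_k[\theta]_{m+l}-[z_x]_l[\theta]_{m+k}.
\end{align*}
At $k=-m$, the first term equals $[\dx\beta]_l+im[\beta]_l$, and $im[\beta]_l$ cancels against the second term. The same happens at $l=-m$. Since $\dx\beta=\theta z_x$ and $V_K(z)=\theta_0z_x$, the derivative is the sum of the four symmetric matrices
\begin{align*}
a^1_m(k,l)&=-i(k+l)[\beta]_{m+k+l}\,\ind_{(m+k)(m+l)\ne0},\\
a^2_m(k,l)&=-2im[\beta]_{-m}\,\ind_{k=l=-m},\\
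a^3_m(k,l)&=\ind_{k=-m}[V_K(z)]_l+\ind_{l=-m}[V_K(z)]_k,\\
a^4_m(k,l)&=-[z_x]_l[\theta_0]_{m+k}-[z_x]_k[\theta_0]_{m+l}.
\end{align*}
For $(k,l)$ in the block $M$, set
\[
A^j_m(k,l)=\frac1m\int_0^ta^j_m(k,l)\,e^{i(m^3+k^3+l^3)\tau}d\tau .
\]
We must show that $\rc{\mathbf A^j}\pl\dl\Ld^{-\kk/2}$ for $j=1,\dots,4$.

\medskip\noindent
$\bullet$ {\bf Step 4: the terms $j=2,3,4$.}
In the unbalanced case, $\mathbf A^2=0$. The families $\mathbf A^3$ and $\mathbf A^4$ only involve frequencies $\ge M/2-K$ of $\theta$, so they are negligible by \eqref{tail}.

Consider the balanced case. The matrices $A^2_m$ have single entries, at distinct diagonal positions. Hence \eqref{chain} gives
\[
\rc{\mathbf A^2}\les\max_m\int_0^\dl|[\beta]_{-m}|\,d\tau\pl\dl K^{-\g/2}.
\]
For $\mathbf A^3$, the Hilbert--Schmidt bound and Lemma \ref{L:vec} give
\[
\rc{\mathbf A^3}\les K^{-\frac12}\Big\|\int_0^tV_K(z)^{[\tau]}d\tau\Big\|\pl\dl\Ld^{\frac{3\kk}2-\frac\g4}.
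\]
For $\mathbf A^4$, fix $l$ and apply Lemma \ref{L:sieve} with $H=K/2$ to the mean-zero function $[z_x]_le^{il^3\tau}\theta_0$. Summing over $l$, we get
\[
\rc{\mathbf A^4}^2\les K^{-3}\int_0^\dl\|z_x\|^2\|\theta\|^2d\tau\pl\dl K^{-1-\g}\le\dl^2\Ld^{5\kk-\g}.
\]
All three bounds suffice, since $\kk=\g/100$.

\medskip\noindent
$\bullet$ {\bf Step 5: the term $j=1$.}
Let $J=K\Ld^\kk$ and $J_0=\Ld^{1/4}$. By \eqref{tail}, we may replace $\beta$ by $\chi_J\beta$. We split
\[
\chi_J\beta(\tau)=\beta^\flat+\beta^\sharp(\tau),\qquad\beta^\flat=\chi_J\chi_{J_0}\beta(0).
\]
Write $n=m+k+l$. Only $|n|<J$ contributes, so $|k+l|/|m|\les\Ld^\kk$. Note also that $\max(|m|,|k|,|l|)\ge\Ld/2$.

\smallskip\noindent
\emph{The part $\beta^\flat$.} Here $|n|<J_0$, and the coefficient does not depend on time. The integers
\[
p_1=k+l,\qquad p_2=m+l,\qquad p_3=m+k
\]
are nonzero for every nonzero entry. They satisfy
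\[
p_1+p_2+p_3=2n,\qquad m^3+k^3+l^3=n^3-3p_1p_2p_3 .
\]
One of them has size $\sim\Ld$, and hence so does a second one. Thus $|p_1p_2p_3|\gtrsim\Ld^2\gg|n|^3$, and the time integral of the exponential is $O(|p_1p_2p_3|^{-1})$. The squared Hilbert--Schmidt norm is therefore
\[
\les\Ld^{2\kk}\sum_n|[\beta^\flat]_n|^2\sum_{p_1+p_2+p_3=2n}|p_1p_2p_3|^{-2}\les\Ld^{2\kk-3}=\dl^2\Ld^{4\kk-1},
\]
where the inner sum runs over the triples just described.

\smallskip\noindent
\emph{The part $\beta^\sharp$.} By \eqref{regflow} and Lemma \ref{L:approx}, $\|P_{J_0}(z(\tau)-z(0))\|\pl\dl J_0^3$. With \eqref{gauss} and Bernstein's inequality, this gives
\[
\|z(\tau)-z(0)\|_\infty\pl J_0^{-1/2}+\dl J_0^{7/2}\les\Ld^{-1/8}.
\]
The functions $f_K''$ are bounded in $C^\g$. Hence $\|\beta(\tau)-\beta(0)\|_\infty\pl\Ld^{-\g/8}$ and $\|(1-\chi_{J_0})\beta(0)\|_\infty\pl\Ld^{-\g/8}$. It follows that $\|\beta^\sharp(\tau)\|_\infty\pl\Ld^{-\g/8}$. Now
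\[
-i\,\frac{k+l}m\,[\beta^\sharp]_n=\frac Km\,[K^{-1}\dx\beta^\sharp]_n+i[\beta^\sharp]_n .
\]
So it suffices to treat the family
\[
\tilde A_m(k,l)=\ind_{(m+k)(m+l)\ne0}\int_0^t[b(\tau)]_{m+k+l}\,e^{i(m^3+k^3+l^3)\tau}d\tau,
\]
restricted to the block, where $b$ is $\beta^\sharp$ or $K^{-1}\dx\beta^\sharp$. In both cases $b$ has frequencies less than $J$, and $\|b\|_\infty\pl\Ld^{\kk-\g/8}$ by Bernstein's inequality.

The matrices $\tilde A_m$ are symmetric. Hence $\rc{\tilde{\mathbf A}}^2$ is the supremum of $\sum_{m,k}|(\tilde A_mv)_k|^2$ over unit vectors $v=\sum_l v_le_l$. A nonzero entry has $|l|\le|m|+|k|+J$, which forces $\max(|m|,|k|)\gtrsim\Ld^{1-\kk}$. We restrict the sum to such pairs $(m,k)$, with $m+k\ne0$.

Let $\tilde v=P_Mv$ if $|k|>M/2$, and $\tilde v=(P_M-P_{M/2})v$ otherwise. Adding and subtracting the term $l=-m$, we have
\[
(\tilde A_mv)_k=\int_0^t[b(\tau)S(\tau)\tilde v]_{m+k}\,e^{i(m^3+k^3)\tau}d\tau-\tilde v_{-m}\int_0^t[b(\tau)]_k\,e^{ik^3\tau}d\tau .
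\]
Apply Lemma \ref{L:sieve} with $H\sim\Ld^{1-\kk}$ to the first term, once for each of the two choices of $\tilde v$. Use Plancherel's identity for the second term. This yields
\[
\rc{\tilde{\mathbf A}}^2\les(\dl+\Ld^{\kk-1})\int_0^\dl\|b\|_\infty^2\,d\tau\pl\dl^2\Ld^{4\kk-\frac\g4}.
\]
Altogether $\rc{\mathbf A^1}\pl\dl\Ld^{2\kk-\g/8}\le\dl\Ld^{-\kk/2}$. This proves Proposition \ref{P:sto}. \qed

\section{Well-posedness}\label{S5}

\subsection{A comparison result}\label{SS:comp}

\begin{proposition}\label{P:comp}
For dyadic $N$, let $X_N$ and $R_N$ be $E_N$-valued processes on $[-T,T]$, defined on one probability space. Assume that $X_N(s)$ is controlled by $\mu_N$, uniformly in $N$ and $s$. Assume also that
\[
\|R_N(s)\|\le C,\qquad\E\|R_N(s)\|^2\les_\eps N^{-2+\eps}\quad\text{for all }\eps>0.
\]
Suppose that, on an event $\Omega_0$, $R_N$ is continuous in time, $\|X_N\|\le\m$, and
\[
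\dt X_N+\dx^3X_N=P_N\dx f_N(X_N)+\dx R_N .
\]
Then, almost surely on $\Omega_0$ and for every $\eps>0$,
\[
\sup_{|t|\le T}\|X_N(t)-\Phi_N(t)X_N(0)\|_{H^{-1}}=O(N^{-\frac12+\eps}).
\]
\end{proposition}

\begin{proof}
For $|s|\le T$, consider the trajectory
\[
U^s(t)=\Phi_N(t-s)X_N(s),\qquad|t|\le T .
\]
Then $U^s(0)$ is controlled by $\mu_N$, so \eqref{Ybound} applies to $U^s$. Let $c_0$ be as in Proposition \ref{P:det}. Split $Y=Y^{\rm lo}+Y^{\rm hi}$ according to whether $\Ld\le N^{1/20}$ or not.

Fix a small $\eps>0$. Almost surely, for all large dyadic $N$,
\begin{gather}
Y(U^0)\le c_0/4,\qquad\big|\{s\in[-T,T]:Y^{\rm hi}(U^s)>c_0/4\}\big|\le N^{-10},\label{good1}\\
\int_{-T}^T\big(1+\|\dx X_N(s)\|\big)\|R_N(s)\|\,ds\le N^{-\frac12+\eps}.\label{good2}
\end{gather}
This follows from the Borel--Cantelli lemma. Indeed, by \eqref{Ybound} with $q$ large, the first event in \eqref{good1} fails with probability $O((\log N)^{-2})$. By \eqref{Ybound} and Fubini's theorem, the second fails with probability $O(N^{-1})$. By \eqref{gauss} and Markov's inequality, \eqref{good2} fails with probability $O(N^{-\eps/2})$.

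Fix a sample point in $\Omega_0$ and a large $N$ for which \eqref{good1} and \eqref{good2} hold. Let $\mathcal L^s$ be the linearized propagator along $U^s$. Then
\[
\partial_sU^s(t)=\mathcal L^s(t,s)\,\dx R_N(s).
\]
Suppose that $Y(U^s)\le c_0$ for all $s\in[0,s_*]$, where $0\le s_*\le T$. For these $s$, Proposition \ref{P:det} and \eqref{dual} give
\begin{equation}\label{ds}
\sup_{|t|\le T}\|\partial_sU^s(t)\|_{H^{-1}}\le N^\eps\big(1+\|\dx X_N(s)\|\big)\|R_N(s)\|\le N^2 .
\end{equation}
By \eqref{good2}, we deduce that
\begin{equation}\label{close}
\sup_{|t|\le T}\|U^{s_*}(t)-U^0(t)\|_{H^{-1}}\le N^{-\frac12+2\eps}.
\end{equation}
Together with \eqref{YLip}, this gives
\[
Y^{\rm lo}(U^{s_*})\le c_0/4+CN^{\frac15-\frac12+2\eps}.
\]
By \eqref{good1}, there is $s\in[0,s_*]$ with $s_*-s\le2N^{-10}$ and $Y^{\rm hi}(U^s)\le c_0/4$. Then \eqref{YLip} and \eqref{ds} give
\[
Y^{\rm hi}(U^{s_*})\le c_0/4+CN^{4+2-10}.
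\]
Thus $Y(U^{s_*})\le3c_0/4$. The map $s\mapsto Y(U^s)$ is continuous, so \eqref{close} holds for all $s_*\in[0,T]$. The same argument applies to $s_*\in[-T,0]$. Evaluating \eqref{close} at $t=s_*$, where $U^{s_*}(s_*)=X_N(s_*)$, finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{THM}}
We return to a general $F$ satisfying \eqref{H1} and \eqref{H2}, and we fix $T$. For an integer $\lambda\ge3$, choose a compactly supported $F^\lambda\in C^{3,\g}$ which equals $F$ on $[-\lambda,\lambda]$. A superscript $\lambda$ indicates objects built from $F^\lambda$.

\medskip\noindent
$\bullet$ {\bf Step 1: the localized equation.}
Let $U_N(t)=\Phi_N^\lambda(t)P_N\phi$, with $\phi$ of law $\mu$. We apply Proposition \ref{P:comp} on the events $\{\|\phi\|\le\m\}$, $\m\in\mathbb N$, to
\[
X_N=P_NU_{2N},\qquad R_N=P_N\big(f^\lambda_{2N}(U_{2N})-f_N^\lambda(X_N)\big).
\]
The bounds on $R_N$ follow from Lemma \ref{L:comm} and \eqref{fK}. Also $\|(1-P_N)U_{2N}\|_{H^{-1}}\le\|\phi\|/N$. So, almost surely,
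\[
U_{2N}-U_N=O(N^{-\frac12+\eps})\quad\text{in }C([-T,T];H^{-1}).
\]
By Lemma \ref{L:apriori} and the Borel--Cantelli lemma, $U_N=O(N^\eps)$ almost surely in $C([-T,T];C^\alpha)$, for each $\alpha<\frac12$. By interpolation, $U_N$ converges almost surely in all these spaces. We call the limit $\Phi^\lambda(\cdot)\phi$.

Next take $X_N=\Psi_N^\lambda(\cdot)\phi$ and $R_N=P_N(f^\lambda-f_N^\lambda)(X_N)$. This process is controlled by $\mu_N$ for the reason given after \eqref{regflow}. The same argument shows that, $\mu$-almost surely,
\begin{equation}\label{convl}
\Psi_N^\lambda(\cdot)\phi\longrightarrow\Phi^\lambda(\cdot)\phi\quad\text{in }C([-T,T];C^\alpha),\quad\alpha<\tfrac12 .
\end{equation}

\medskip\noindent
$\bullet$ {\bf Step 2: existence and invariance.}
Write $|\cdot|_T$ for the supremum norm on $[-T,T]\times\T$. The flow $\Psi_N$ preserves $G_Nd\mu_N$. By \eqref{H1}, \eqref{H2} and Lemma \ref{L:apriori},
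\[
\rho_N\big(|\Psi_N\phi|_T>\lambda-2\big)\les\lambda^{-1},
\]
uniformly in $N$. If either of $|\Psi_N\phi|_T$ and $|\Psi_N^\lambda\phi|_T$ is at most $\lambda$, these two trajectories coincide on $[-T,T]$.

Let $\Sigma_\lambda$ be the set of $\phi$ for which \eqref{convl} holds and $|\Phi^\lambda\phi|_T\le\lambda-1$. For almost every $\phi\notin\Sigma_\lambda$, we have $|\Psi_N\phi|_T>\lambda-2$ for all large $N$. Fatou's lemma and the convergence $\rho_N\to\rho$ in total variation give $\rho(\Sigma_\lambda^c)\les\lambda^{-1}$. Thus $\bigcup_\lambda\Sigma_\lambda$ has full $\rho$-measure.

For $\phi\in\Sigma_\lambda$, we have $\Psi_N\phi=\Psi_N^\lambda\phi$ on $[-T,T]$ for large $N$. Hence $\Psi_N\phi$ converges, to $\Phi\phi:=\Phi^\lambda\phi$. The convergence is uniform, so the limit solves \eqref{gKdV}. As $T$ is arbitrary, this proves (i).

For a bounded continuous function $\varphi$ on $C(\T)$, we have
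\[
\int\varphi(\Psi_N(t)\phi)\,d\rho_N=\int\varphi(P_N\phi)\,d\rho_N .
\]
Letting $N\to\infty$ shows that $\Phi(t)$ preserves $\rho$.

\medskip\noindent
$\bullet$ {\bf Step 3: uniqueness.}
Let $u$ be an admissible solution. By \eqref{H1} and Lemma \ref{L:apriori}, $u$ is almost surely continuous in $(t,x)$. Set
\[
X_N=P_Nu,\qquad R_N=P_N\big(f^\lambda(u)-f_N^\lambda(P_Nu)\big),\qquad\Omega_0=\{|u|_T\le\lambda-1\}.
\]
The law of $X_N(s)$ is controlled by $\mu_N$, because conditional expectation is a contraction on $L^r$. Lemma \ref{L:comm} and \eqref{fK} bound $R_N$. On $\Omega_0$ we have $f(u)=f^\lambda(u)$, so Proposition \ref{P:comp} applies. By Step 1,
\[
u(t)=\Phi^\lambda(t)u(0),\quad|t|\le T,\qquad\text{almost surely on }\Omega_0 .
\]
Almost every sample point lies in $\Omega_0$ for all large $\lambda$. Hence two admissible solutions with the same initial value coincide. Moreover $u(0)\in\Sigma_\lambda$ almost surely on $\Omega_0$, and there $\Phi^\lambda=\Phi$. This proves (iii).

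Finally, fix $s$ and let $\phi$ have law $\rho$. The process $t\mapsto\Phi(t+s)\phi$ is admissible, and its initial value $\Phi(s)\phi$ has law $\rho$. By (iii), it equals $\Phi(t)\Phi(s)\phi$ almost surely. This completes the proof of (ii). \qed

\begin{thebibliography}{99}
\bibitem{AF} L.~Ambrosio, A.~Figalli, \emph{On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna--Lions}, J. Funct. Anal. 256 (2009).
\bibitem{AFS} Z.~Ammari, S.~Farhat, V.~Sohinger, \emph{Almost sure existence of global solutions for general initial value problems}, Adv. Math. 453 (2024).
\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, II}, Geom. Funct. Anal. 3 (1993).
\bibitem{B94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994).
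\bibitem{Br} B.~Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, Int. Math. Res. Not. (2021).
\bibitem{CK} A.~Chapouto, N.~Kishimoto, \emph{Invariance of the Gibbs measures for periodic generalized Korteweg-de Vries equations}, arXiv:2104.07382.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Multilinear estimates for periodic KdV equations, and applications}, J. Funct. Anal. 211 (2004).
\bibitem{CET} P.~Constantin, W.~E, E.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).
\bibitem{DNY1} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. 200 (2024).
\bibitem{DNY2} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022).
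\bibitem{DNY3} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measure and global strong solutions for the Hartree NLS equation in dimension three}, J. Math. Phys. 62 (2021).
\bibitem{HL} Y.~Hu, X.~Li, \emph{Discrete Fourier restriction associated with KdV equations}, Anal. PDE 6 (2013).
\bibitem{IKT} A.~Ionescu, C.~Kenig, D.~Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008).
\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. 50 (1988).
\bibitem{Luo} Y.~Luo, \emph{Almost sure local well-posedness for the nonlinear Schr\"odinger equations on $\T^d$ with non-algebraic nonlinearity}, arXiv:2608.04643.
\bibitem{MT} L.~Molinet, T.~Tanaka, \emph{Refined bilinear Strichartz estimates with application to the well-posedness of periodic generalized KdV type equations}, arXiv:2207.08725.
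\bibitem{MV} H.~Montgomery, R.~Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. 8 (1974).
\bibitem{NZZ} P.~T.~Nam, R.~Zhu, X.~Zhu, \emph{Dynamical classical-field limit of bosonic Gibbs states: renormalized Hartree NLS correlations in 2D and 3D}, arXiv:2608.26477.
\bibitem{OOP} T.~Oh, M.~Okamoto, O.~Pocovnicu, \emph{On the probabilistic well-posedness of the nonlinear Schr\"odinger equations with non-algebraic nonlinearities}, arXiv:1708.01568.
\bibitem{ORT} T.~Oh, G.~Richards, L.~Thomann, \emph{On invariant Gibbs measures for the generalized KdV equations}, Dyn. Partial Differ. Equ. 13 (2016).
\bibitem{P1} G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{P2} G.~Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.
\bibitem{R} G.~Richards, \emph{Invariance of the Gibbs measure for the periodic quartic gKdV}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
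\bibitem{St} G.~Staffilani, \emph{On solutions for periodic generalized KdV equations}, Int. Math. Res. Not. (1997).
\end{thebibliography}

\end{document}
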